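\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\depth{\operatorname{depth}}
\def\edim{\operatorname{edim}}
\def\soc{\operatorname{soc}}
\def\HH{\operatorname{H}}
\def\D{\mathsf{D}}
\def\Dsg{\mathsf{D}_{\mathrm{sg}}}
\def\lten{\otimes^{\mathbf{L}}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\q{\mathfrak{q}}
\def\ft{\mathfrak{t}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\xx{\underline{x}}
\def\ge{\geqslant}
\def\le{\leqslant}

\begin{document}
\title[Gorenstein colength and Tor-independence]{Gorenstein colength, Tor-independence and dominant local rings}
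\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R=S/J$, where $S$ is an artinian Gorenstein local ring and $J\ne0$, and suppose that the equations of $R$ have order $v\ge2$.
We prove that a Tor-independent family of non-free $R$-modules has at most $\lceil c/(v-1)\rceil$ members, where $c$ is the Loewy length of $J$.
This bound is attained for all $c$ and $v$.
If $c<v$, then $R$ is uniformly dominant.
In particular, a non-Gorenstein ring of Gorenstein colength less than $v$ is G-regular; results of this kind were known up to colength five.
We prove analogous statements for self-dual ideals, for canonical ideals, and for Cohen--Macaulay quotients and birational extensions of Gorenstein rings of any dimension.
There is no restriction on the characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a commutative noetherian local ring.
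Modules are finitely generated unless they are clearly not.
When $R$ is artinian, its {\it Gorenstein colength} $g(R)$, due to Ananthnarayan \cite{An}, is the least length of an ideal $J$ of an artinian Gorenstein local ring $S$ such that $R\cong S/J$.
When $R$ is Cohen--Macaulay of dimension one, Kobayashi \cite{Ko} defined a counterpart $bg(R)$.
It is the least value of $\ell_S(R/S)$, where $S$ runs over the Gorenstein local subrings with residue field $k$ over which $R$ is finite and birational.
The main results of \cite{Ko} relate small values of $bg(R)$ to {\it self-dual} ideals, that is, to ideals $\fb$ with $\fb\cong\Hom_R(\fb,\omega)$, where $\omega$ is a canonical module.

One would like to know what these numbers say about the modules over $R$.
The known answers concern G-regularity; the ring $R$ is {\it G-regular} if all its totally reflexive modules are free.
Striuli and Vraciu \cite{SV} proved that rings with $g(R)=1$ are G-regular.
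Kobayashi \cite[Proposition 3.6]{Ko} obtained the same conclusion for non-Gorenstein rings with self-dual maximal ideal in which $2$ is invertible.
G-regularity can fail as soon as $g(R)=2$, so a second invariant has to enter.
For a singular ring $R$, write $\widehat R=T/I$ with $(T,\ft)$ regular and $I\subseteq\ft^2$.
The {\it order} of $R$ is
\[
v(R)\coloneqq\max\{v\mid I\subseteq\ft^v\}\ge2.
\]
The closest predecessor of our results is the following \cite[Theorems 3.1 and 7.5]{KV}.

\begin{thm}[Kustin--Vraciu]\label{thKV}
Let $S$ be an equicharacteristic artinian Gorenstein local ring with $\edim S\ge2$, and let $J$ be a nonzero proper ideal.
Assume that $\ell_S(J)\le4$, or that $\ell_S(J)=5$ in the standard graded setting.
If $v(S)$ is sufficiently large, then $S/J$ is G-regular.
\end{thm}

Its proof goes through the possible shapes of the ring $S/(0:J)$ one at a time.
In this paper we treat all colengths together, find the exact order that is needed, and replace G-regularity by a stronger property.
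These results come from an inequality that holds with no assumption on the colength or the order.
We need two notions to state it.

\begin{dfn}
(1) We call $R$-modules $M_1,\dots,M_n$ {\it Tor-independent} if the derived tensor product of every subfamily has bounded homology.
We write $\tau(R)$ for the supremum of the sizes of Tor-independent families whose members all have infinite projective dimension.

(2) Following Takahashi \cite{T1,T2}, we call $R$ {\it dominant} if, in the singularity category $\Dsg(R)$, the residue field can be built from every nonzero object by finite direct sums, direct summands, shifts and mapping cones.
If the number of cones needed is bounded independently of the object, then $R$ is {\it uniformly dominant}.
\end{dfn}

A dominant ring has $\tau(R)\le1$, and is either Gorenstein or G-regular.
Rings known to be uniformly dominant include Burch rings and rings with quasi-decomposable maximal ideal \cite{T2}, several classes of small codimension or multiplicity \cite{KT}, and Golod rings \cite{KM}.
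For Tor-independent modules there is the following bound \cite[Theorem 4.5]{G}.
Here {\it strongly} Tor-independent means that the derived tensor products have homology in degree zero only.

\begin{thm}[Gerko]\label{thG}
If an artinian local ring $(R,\m)$ has $n$ strongly Tor-independent non-free modules, then $\m^n\ne0$.
\end{thm}

Altmann and Sather-Wagstaff \cite{AS} bounded $n$ by $\edim R-\depth R$ in any dimension.
Both bounds grow with the size of $R$.
Our first theorem shows that only the difference between $R$ and a Gorenstein ring matters.

\begin{thm}\label{thA}
Let $(R,\m)$ be a singular Cohen--Macaulay local ring, let $c\ge1$ be an integer, and put
\[
s=\left\lceil\frac{c}{v(R)-1}\right\rceil.
\]
\begin{itemize}
\item[(1)] If $R=S/J$, where $(S,\n)$ is artinian Gorenstein, $J\ne0$ and $\n^cJ=0$, then $\tau(R)\le s$.
\item[(2)] If $R$ is artinian and has a proper self-dual ideal containing $\m^c$, then $\tau(R)\le2s-1$.
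\item[(3)] If $\dim R=1$ and $R$ has a proper canonical ideal containing $\m^c$, then $\tau(R)\le s-1$.
\end{itemize}
In each case, if the stated bound is at most one, then $R$ is uniformly dominant.
\end{thm}

The bound in (1) is attained for every value of $c$ and $v(R)$; see Example \ref{ex1}.
In terms of the two colengths, the theorem gives the following.

\begin{cor}\label{coA}
Let $R$ be a non-Gorenstein Cohen--Macaulay local ring, and put $v=v(R)$.
\begin{itemize}
\item[(1)] If $\dim R=0$, then $g(R)>(\tau(R)-1)(v-1)$. If $g(R)<v$, then $R$ is uniformly dominant.
\item[(2)] If $\dim R=1$ and $bg(R)$ is finite, then $2\,bg(R)>\tau(R)(v-1)$. If $bg(R)<v$, then $R$ is uniformly dominant.
\end{itemize}
\end{cor}

The second theorem puts the hypothesis on the Gorenstein ring, as Theorem \ref{thKV} does.
It holds in every dimension, and covers quotients and birational extensions with the same threshold.
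The birational case does not follow from Theorem \ref{thA}, since a birational extension of a ring of large order can have order two.
We write $e(M)$ for the multiplicity of a module $M$, taken in its own dimension.

\begin{thm}\label{thB}
Let $(S,\n)$ be a Gorenstein local ring with $\edim S-\dim S\ge2$.
Let $R\ne0$ be a finite $S$-algebra which is a maximal Cohen--Macaulay $S$-module.
Assume that we are in one of the following cases.
\begin{itemize}
\item[(1)] The map $S\to R$ is surjective, with kernel $L\ne0$.
\item[(2)] The map $S\to R$ is a birational extension, with cokernel $L\ne0$.
\end{itemize}
Assume further that $\n^{v(S)-1}L=0$, or that $S/\n$ is infinite and $e(L)<v(S)$.
Then $R$ is a non-Gorenstein, uniformly dominant local ring.
In particular, $R$ is G-regular.
\end{thm}

Thus Theorem \ref{thKV} holds for ideals $J$ of any length, in equal or mixed characteristic, as soon as $v(S)$ exceeds the Loewy length of $J$.
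In both cases of Theorem \ref{thB} the conclusion can fail when $\ell_S(L)=v(S)$.

The idea of the proofs is as follows.
Given $n$ Tor-independent modules over an artinian ring $R$, we show that socle elements of $R$ lift to socle elements of the $n$-th tensor power of $\m^{v(R)-1}$.
When $n$ is large compared with $c$, the multiplication map on this tensor power lifts from $R$ to $S$.
This is impossible, because the socle of $S$ maps to zero in $R$.
The use of tensor products of syzygies to produce long products in $\m$ is the idea behind Theorem \ref{thG}.
Building $k$ from a suitable socle element is familiar from Burch rings \cite{DKT}.
The facts about Koszul complexes over $T/\ft^v$ that we need are those underlying the Golod property of that ring; compare \cite{Av,LA}.

Theorem \ref{thA} is proved in section 2, and Theorem \ref{thB} in section 3.
Section 4 contains consequences, among them the removal of the assumption on $2$ from Kobayashi's result.
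In section 5 we show that the hypotheses are sharp, and state a question that we cannot answer.

\section{Proof of Theorem \ref{thA}}

In this section $(R,\m,k)$ is any noetherian local ring, and $t=\depth R$.
Complexes are graded homologically, and morphisms between them are taken in the derived category $\D(R)$.
Unadorned tensor products are over $R$.
For $n\ge0$, let
\[
\mu_n\colon\m^{(n)}\coloneqq\m\lten\cdots\lten\m\longrightarrow R
\]
be the $n$-th derived tensor power of the inclusion $\m\to R$.
For a module $N$, the symbol $N^{\otimes n}$ denotes the ordinary tensor power.

\begin{dfn}
Let $\nu(R)$ be the supremum of the integers $n\ge0$ such that every morphism $k\to R[t]$ factors through $\mu_n[t]$.
\end{dfn}

Since $\mu_{n+1}$ factors through $\mu_n$, this condition holds for all $n\le\nu(R)$.
The definition is in the spirit of the Toomer invariant of rational homotopy theory.
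We first show that $\nu(R)$ controls the modules over $R$, and then bound it from above.

Let $M$ be a module of infinite projective dimension, with minimal free resolution $F$.
For each $j\ge0$, choose a basis element of $F_j$.
It gives a map $\varepsilon_j\colon R\to\Omega^jM$, which we complete to an exact triangle
\[
Y_j(M)\longrightarrow R\xrightarrow{\ \varepsilon_j\ }\Omega^jM\longrightarrow Y_j(M)[1].
\]
The complex $Y_j(M)$ lies in the thick subcategory generated by $R$ and $M$.
In $\Dsg(R)$ it is isomorphic to a shift of $M$.

\begin{lem}\label{lift}
With this notation, the following hold.
\begin{itemize}
\item[(a)] The morphism $Y_j(M)\to R$ factors through $\m\to R$.
\item[(b)] Let $X$ be a complex such that $X\lten M$ has bounded homology.
For $j\gg0$, every morphism $f\colon k\to X$ factors through $X\lten Y_j(M)\to X$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The element $\varepsilon_j(1)$ is a minimal generator of $\Omega^jM$, so $R\to k$ factors through $\varepsilon_j$.
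Hence the composite $Y_j(M)\to R\to k$ is zero.

(b) We must show that
\[
(X\lten\varepsilon_j)\circ f=(f\lten\Omega^jM)\circ(k\lten\varepsilon_j)
\]
is zero.
The projection $F\to F_{\ge j}$ gives a morphism $p\colon M[-j]\to\Omega^jM$.
As $k\otimes F$ has zero differential, $k\lten p$ is a split epimorphism, and so $k\lten\varepsilon_j$ factors through it.
The displayed morphism therefore factors through a morphism $k\to(X\lten M)[-j]$.
For $j\gg0$ the target has homology only in negative degrees, and every such morphism is zero.
\end{proof}

\begin{prop}\label{tau}
One has $\tau(R)\le\nu(R)$.
\end{prop}

\begin{proof}
Let $M_1,\dots,M_n$ be Tor-independent modules of infinite projective dimension, and let $z\colon k\to R[t]$ be a morphism.
By induction on $i$ we find complexes $Y_i=Y_{j_i}(M_i)$ such that $z$ factors through
\[
X_i\coloneqq(Y_1\lten\cdots\lten Y_i)[t]\longrightarrow R[t].
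\]
We start with $X_0=R[t]$.
The complex $X_i$ lies in the thick subcategory generated by the derived tensor products of the subfamilies of $M_1,\dots,M_i$, the empty product being $R$.
Hence $X_i\lten M_{i+1}$ has bounded homology, and Lemma \ref{lift}(b) gives the next step.
By Lemma \ref{lift}(a), the morphism $X_n\to R[t]$ factors through $\mu_n[t]$.
\end{proof}

\begin{prop}\label{dom}
If $\nu(R)\le1$, then $R$ is uniformly dominant.
\end{prop}

\begin{proof}
Fix a morphism $z\colon k\to R[t]$ that does not factor through $\mu_2[t]$.
For $i\ge0$ put
\[
V_i=\{y\colon k\to\m[t]\mid\HH_j(y\lten k)=0\text{ for all }j\le i\}.
\]
This is a descending chain of subspaces of the finite-dimensional vector space $\Ext^t_R(k,\m)$, so it is constant from some index $r$ on.

We claim that no $y\in V_r$ lifts $z$.
Indeed, $y\lten k$ is a morphism in $\D(k)$ which is zero on homology, and hence is zero.
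The composite
\[
k\xrightarrow{\ y\ }\m[t]\longrightarrow(\m\lten k)[t]
\]
factors through $y\lten k$, so it is zero too.
Thus $y$ factors through $(\m\lten\m)[t]$, and the claim follows from the choice of $z$.

Now let $M$ be a module of infinite projective dimension.
By Lemma \ref{lift} with $X=R[t]$, there is a complex $Y$ of the form $Y_i(M)$ such that $z$ factors as
\[
k\xrightarrow{\ w\ }Y[t]\longrightarrow\m[t]\longrightarrow R[t].
\]
By the claim, $\HH_j(w\lten k)\ne0$ for some $0\le j\le r$.
Let $G$ be the minimal free resolution of $k$.
Choose an element of $k\otimes G_j=\HH_j(k\lten k)$ with nonzero image.
It defines the first morphism in the sequence
\[
k[j]\longrightarrow k\otimes G_{\le j}\longrightarrow Y[t]\otimes G_{\le j}\longrightarrow Y[t]\otimes G\cong Y[t]\lten k,
\]
whose composite is nonzero on $\HH_j$.
The last complex is isomorphic in $\D(R)$ to a direct sum of shifts of $k$, so the composite is a split monomorphism.
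Therefore $k[j]$ is a direct summand of $Y[t]\otimes G_{\le j}$.
This complex is built from shifts of finite direct sums of copies of $Y$ by at most $r$ mapping cones.

Every nonzero object of $\Dsg(R)$ is a shift of such a module $M$, and $r$ does not depend on $M$.
This proves the assertion.
\end{proof}

We turn to upper bounds for $\nu(R)$.
The following standard fact is used here and in section 3.

\begin{rem}
Let $(T,\ft)$ be a regular local ring, and let $F$ be the minimal free resolution of $T/\ft^a$, where $a\ge1$.
Then
\begin{equation}\label{strict}
\partial(F_j)\cap\ft^bF_{j-1}=\partial(\ft^{b-1}F_j)\qquad\text{for all }j\ge2\text{ and }b\ge1.
\end{equation}
Indeed, the associated graded module of $\ft^a$ is, up to shift, a power of the irrelevant ideal of a polynomial ring, and so has a linear resolution.
Hence it is resolved by the linear part of $F_{\ge1}$; see \cite[Proposition 1.5]{HI}.
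Removing leading forms one after another and applying Krull's intersection theorem gives \eqref{strict}.
When $a=1$, the complex $F$ is the Koszul complex, and \eqref{strict} clearly holds for $j=1$ as well.
\end{rem}

For the next two statements, we fix the following data:
\begin{itemize}
\item a regular local ring $(T,\ft)$, an integer $v\ge2$, and a surjective ring homomorphism $\rho\colon R\to T/\ft^v$;
\item a sequence $\xx=x_1,\dots,x_e$ which generates an $\m$-primary ideal, and whose image under $\rho$ generates $\ft/\ft^v$.
\end{itemize}
We put $\q=\rho^{-1}(\ft^{v-1}/\ft^v)$.
We write $K$ for the Koszul complex of $\xx$ over $R$, and $\iota\colon R\to K$ for the inclusion of $K_0$.

\begin{lem}\label{null}
The composite $\m\to R\to K/\q K$ is zero in $\D(R)$.
\end{lem}

\begin{proof}
The Koszul complex of a subsequence is a subcomplex of $K$.
So we may assume that $\rho(\xx)$ is the image of a regular system of parameters of $T$.
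Let $F$ be the Koszul complex of that system, and put $C=K\otimes T/\ft^v=F/\ft^vF$.
Then $K/\q K=C/\ft^{v-1}C$.

Every element of $\ft C_0$ is a boundary.
Moreover, every cycle of $C$ of positive degree is a boundary modulo $\ft^{v-1}C$.
To see this, let $u\in F_j$ with $j\ge1$ and $\partial u\in\ft^vF_{j-1}$.
By \eqref{strict} we have $\partial u=\partial u'$ for some $u'\in\ft^{v-1}F_j$, and then $u-u'$ is a boundary.

Let $G$ be the minimal $R$-free resolution of $k$.
We construct $R$-linear maps $\varphi_i\colon G_i\to C_i$ such that $\varphi_0=\rho$ and, for $i\ge1$, the map
\[
\eta_i\coloneqq\partial\varphi_i-\varphi_{i-1}\partial
\]
takes values in $\ft^{v-1}C_{i-1}$.
The map $\varphi_1$ exists because $\varphi_0\partial(G_1)\subseteq\ft C_0$.
Let $i\ge2$.
The image of $\eta_{i-1}$ is killed by $\m$, so $\eta_{i-1}$ vanishes on $\partial(G_i)\subseteq\m G_{i-1}$.
Hence $\partial\varphi_{i-1}\partial=0$, that is, $\varphi_{i-1}\partial$ takes values in the cycles of $C_{i-1}$.
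The previous paragraph now allows us to define $\varphi_i$ on a basis of $G_i$.

Modulo $\ft^{v-1}$, the maps $\varphi_i$ form a chain map $G\to K/\q K$.
Thus $R\to K/\q K$ factors through $R\to k$.
\end{proof}

\begin{prop}\label{key}
If $\nu(R)\ge n\ge1$, then the multiplication map $\q^{\otimes n}\to R$ induces a nonzero map
\[
\HH_{e-t}(\xx;\q^{\otimes n})\longrightarrow\HH_{e-t}(\xx;R)
\]
on Koszul homology.
\end{prop}

\begin{proof}
Let $\kappa_n\colon K\otimes\q^{\otimes n}\to K$ be induced by multiplication.
By Lemma \ref{null} there is a morphism $\psi\colon\m\to K\otimes\q$ with $\kappa_1\psi=\iota\mu_1$.
Taking its $n$-th derived tensor power and using the product of $K$, we get
\[
\psi_n\colon\m^{(n)}\longrightarrow K^{\otimes n}\otimes\q^{\otimes n}\longrightarrow K\otimes\q^{\otimes n},
\qquad\text{with }\kappa_n\psi_n=\iota\mu_n.
\]

Take a nonzero morphism $z\colon k\to R[t]$; one exists because $t=\depth R$.
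By assumption it factors through $\mu_n[t]$, so $\iota[t]\circ z$ factors through $\kappa_n[t]$.
Tensor this factorization with $K$ and apply the product of $K$ once more.
Since the composite $K\otimes R\to K\otimes K\to K$ is the identity, we find that
\[
K\otimes z\colon K\otimes k\longrightarrow K[t]
\]
factors through $\kappa_n[t]$.
It remains to show that $\HH_e(K\otimes z)\ne0$.

By the self-duality of $K$, this map is identified with the map
\[
\Hom_{\D(R)}(K,k)\longrightarrow\Hom_{\D(R)}(K,R[t])
\]
given by composition with $z$.
Let $p\colon K\to k$ be the augmentation, and let $Z$ be its cone.
The homology of $Z$ has finite length and lies in positive degrees.
As $t=\depth R$, it follows that $\Hom_{\D(R)}(Z,R[t])=0$.
Hence $zp\ne0$.
\end{proof}

In dimension one we combine this proposition with the following observation.

\begin{lem}\label{dim1}
Let $S$ be a local ring whose maximal ideal is generated by $\xx=x_1,\dots,x_e$, and let $k$ be its residue field.
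Let $N\subsetneq N'$ be $S$-modules of depth one such that $N'/N$ has finite length and $\Ext^1_S(k,N)\cong k$.
Then the map $\HH_{e-1}(\xx;N)\to\HH_{e-1}(\xx;N')$ is zero.
\end{lem}

\begin{proof}
We have $\HH_e(\xx;N')=0$ and $\HH_e(\xx;N'/N)=\soc(N'/N)\ne0$.
Also $\HH_{e-1}(\xx;N)\cong\Ext^1_S(k,N)\cong k$ by \cite[Theorem 1.6.16]{BH}.
So the connecting map $\HH_e(\xx;N'/N)\to\HH_{e-1}(\xx;N)$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
By Propositions \ref{tau} and \ref{dom}, it suffices to prove the three bounds with $\nu(R)$ in place of $\tau(R)$.
Put $v=v(R)$.
We apply Proposition \ref{key} to the projection $\rho\colon R\to R/\m^v\cong T/\ft^v$ and a generating sequence $\xx$ of $\m$.
Thus $\q=\m^{v-1}$.
Note that $s(v-1)\ge c$.

(1) Put $Q=\n^{v-1}$, so that $\q=Q/(Q\cap J)$.
Since $JQ^s=0$, a product of $s+1$ elements of $Q$ depends only on their classes in $\q$.
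Hence the multiplication map factors into $S$-linear maps
\[
\q^{\otimes(s+1)}\longrightarrow S\longrightarrow R.
\]
The first sends the socle into $\soc S$.
The second kills $\soc S$, since $S$ is Gorenstein and $J\ne0$.
Here $t=0$ and $\HH_e(\xx;-)=\soc(-)$, so Proposition \ref{key} gives $\nu(R)\le s$.

(2) Let $\fb$ be the given ideal.
Dualizing the inclusion $\fb\subseteq R$ gives a surjection
\[
f\colon\omega\longrightarrow\Hom_R(\fb,\omega)\cong\fb
\]
with kernel $(0:_\omega\fb)$.
So the rule $f(w)\otimes b\mapsto bw$ defines a map $\fb\otimes\fb\to\omega$, and its composite with $f$ is multiplication.
As $\q^s\subseteq\fb$, the multiplication map factors as
\[
\q^{\otimes2s}\longrightarrow\fb\otimes\fb\longrightarrow\omega\xrightarrow{\ f\ }R.
\]
Since $\fb$ is proper, $f$ kills $\soc\omega$.
Proposition \ref{key} gives $\nu(R)\le2s-1$.

(3) Let $\fc$ be the given ideal.
The map $\q^{\otimes s}\to R$ factors through $\fc$.
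By Lemma \ref{dim1}, the inclusion $\fc\subsetneq R$ induces zero on $\HH_{e-1}(\xx;-)$.
Proposition \ref{key} gives $\nu(R)\le s-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coA}]
(1) An ideal of length $c$ is killed by the $c$-th power of the maximal ideal.
So we may apply Theorem \ref{thA}(1) with $c=g(R)$.

(2) Let $S\subsetneq R$ be a Gorenstein subring attaining $bg(R)$.
The conductor $\fc=S:R\cong\Hom_S(R,S)$ is a proper canonical ideal of $R$.
Gorenstein duality gives $\ell_S(S/\fc)=\ell_S(R/S)$, and hence $\ell_R(R/\fc)=2\,bg(R)$.
Now apply Theorem \ref{thA}(3) with $c=2\,bg(R)$.
\end{proof}

\section{Proof of Theorem \ref{thB}}

The main point is that the projection $S\to S/\n^{v(S)}$ extends to a ring homomorphism defined on $R$.
This will provide the map $\rho$ required by Proposition \ref{key}.

Let $(T,\ft)$ be a regular local ring of dimension $e\ge2$, and let $v\ge2$.
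We write $E_a$ for the Matlis dual of $T/\ft^a$.
The projection $T/\ft^v\to T/\ft^{v-1}$ induces an inclusion $E_{v-1}\subseteq E_v$.
Since the socle of $T/\ft^v$ is $\ft^{v-1}/\ft^v$, we have $E_{v-1}=\ft E_v$.
Let $P$ and $P'$ be the minimal $T$-free resolutions of $E_v$ and $E_{v-1}$.

\begin{lem}\label{ext}
Let $b\ge1$ be an integer.
\begin{itemize}
\item[(a)] For $0\le i\le e-2$, every class in $\Ext^i_T(E_v,T/\ft^b)$ is represented by a map $P_i\to T/\ft^b$ with image in $\ft^{b-1}/\ft^b$.
\item[(b)] Every $T$-linear map $E_v\to T/\ft^b$ vanishes on $E_{v-1}$.
\item[(c)] The inclusion $E_{v-1}\subseteq E_v$ lifts to a chain map $\alpha\colon P'\to P$ with $\alpha_1(P'_1)\subseteq\ft P_1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $F$ and $F'$ be the minimal free resolutions of $T/\ft^v$ and $T/\ft^{v-1}$.
By local duality we may take $P_i=\Hom_T(F_{e-i},T)$, and likewise for $P'$.

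(a) The group in question is $\HH_j(F/\ft^bF)$ with $j=e-i\ge2$.
Let $u\in F_j$ satisfy $\partial u\in\ft^bF_{j-1}$.
By \eqref{strict} and the exactness of $F$, the element $u$ differs by a boundary from an element of $\ft^{b-1}F_j$.

(b) By (a) with $i=0$, the map vanishes on $\ft E_v=E_{v-1}$.

(c) We lift the projection to a chain map $\gamma\colon F\to F'$.
Since $\ft^v=\ft\cdot\ft^{v-1}$, we can arrange that $\gamma_1(F_1)\subseteq\ft F'_1$.
Suppose that $j\ge2$ and $\gamma_{j-1}(F_{j-1})\subseteq\ft F'_{j-1}$.
Then $\gamma_{j-1}\partial$ takes values in $\partial(F'_j)\cap\ft^2F'_{j-1}$, and \eqref{strict} lets us choose $\gamma_j$ with image in $\ft F'_j$.
Take $\alpha$ to be the dual of $\gamma$; then $\alpha_1$ is the dual of $\gamma_{e-1}$.
\end{proof}

For a one-dimensional Gorenstein local ring $(S,\n)$ with total quotient ring $Q(S)$, put $S_a=\{u\in Q(S)\mid\n^au\subseteq S\}$.

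\begin{lem}\label{split}
Let $S=T/I$ be a one-dimensional Gorenstein ring, where $e\ge3$ and $I\subseteq\ft^v$.
Then there is an $S$-submodule $W$ of $S_{v-1}$ such that
\[
S+W=S_{v-1},\qquad S\cap W=\n^v,\qquad W^2\subseteq\n^v.
\]
\end{lem}

\begin{proof}
The module $Q(S)/S$ is the injective hull of the residue field of $S$.
So for $a\le v$ we can identify $S/\n^a$ with $T/\ft^a$, and $S_a/S$ with $E_a$, compatibly with the inclusions.

Lift $P_0\to E_v$ to a map $\lambda\colon P_0\to S_v$.
Then $\lambda\partial$ maps $P_1$ to $S$, and its reduction modulo $\n^v$ represents a class in $\Ext^1_T(E_v,T/\ft^v)$.
As $e\ge3$, Lemma \ref{ext}(a) applies.
After subtracting a map $P_0\to S$ from $\lambda$, we may therefore assume that $\lambda\partial(P_1)\subseteq\n^{v-1}$.
With $\alpha$ as in Lemma \ref{ext}(c), we then have
\[
\lambda\alpha_0\partial(P'_1)=\lambda\partial\alpha_1(P'_1)\subseteq\n^v.
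\]
Put
\[
U=\lambda(P_0)+\n^{v-1}\quad\text{and}\quad W=\lambda\alpha_0(P'_0)+\n^v.
\]
Then $W\subseteq U$, and
\[
S+U=S_v,\quad S\cap U=\n^{v-1},\qquad S+W=S_{v-1},\quad S\cap W=\n^v.
\]
Hence the natural projections from $S$ extend to $S$-linear maps
\[
\pi\colon S_v\to T/\ft^{v-1}\quad\text{and}\quad\rho\colon S_{v-1}\to T/\ft^v,
\]
with kernels $U$ and $W$.
It remains to show that $W^2\subseteq W$ and $W^2\subseteq S$.

Let $w\in W$.
Then $\n^{v-1}w\subseteq S\cap W=\n^v$, and so $wS_v\subseteq S_{v-1}$.
The map $S_v\to T/\ft^v$ given by $u\mapsto\rho(wu)$ vanishes on $S$.
By Lemma \ref{ext}(b) it vanishes on $S_{v-1}$.
This shows that $W^2\subseteq W$.

Next let $u\in S_v$.
Multiplication by $u$ sends $W$ into $S_{v-1}$, and $\n^v$ into $S$.
So it induces an endomorphism of
\[
W/\n^v\cong S_{v-1}/S=E_{v-1}.
\]
By Matlis duality, this endomorphism is multiplication by a unique element $\sigma(u)\in T/\ft^{v-1}$.
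The map $\sigma\colon S_v\to T/\ft^{v-1}$ is $S$-linear and agrees with $\pi$ on $S$.
By Lemma \ref{ext}(b) it agrees with $\pi$ on $S_{v-1}$.
Therefore $\sigma(W)=\pi(W)=0$, which means that $W^2\subseteq S$.
\end{proof}

To pass to higher dimension we use the following lemma.
Its assertion on dominance is known; compare \cite{T1,T2}.

\begin{lem}\label{cut}
Let $y_1,\dots,y_d$ be a regular sequence in a local ring $R$, and put $\overline R=R/(y_1,\dots,y_d)$.
Then $\tau(R)\le\tau(\overline R)$.
If $\overline R$ is uniformly dominant, then so is $R$.
\end{lem}

\begin{proof}
Passing to syzygies preserves Tor-independence, and changes a module in $\Dsg(R)$ only by a shift.
So we need only consider modules $M$ that are $d$-th syzygies.
For these, $M\lten\overline R$ is an $\overline R$-module with the same Betti numbers as $M$.
The functor $-\lten\overline R$ commutes with derived tensor products and preserves boundedness of homology.
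This gives the inequality.

As $\overline R$ is perfect over $R$, restriction of scalars induces an exact functor $\Dsg(\overline R)\to\Dsg(R)$.
It sends $k$ to $k$, and sends $M\lten\overline R$ to an object built from $M$ by $d$ mapping cones.
The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Put $v=v(S)$, and write $\widehat S=T/I$ with $I\subseteq\ft^v$.
Note that no proper principal ideal of $T/\ft^v$ contains $\ft^{v-1}/\ft^v$.
Otherwise Nakayama's lemma would give a principal $\ft$-primary ideal of $T$, whereas $\dim T\ge2$.

We first assume that $\n^{v-1}L=0$.
Then $\dim S=0$ in case (1), and $\dim S=1$ in case (2), by the depth lemma.

(1) The ideals $(0:\n^{v-1})\subseteq(0:\n^v)$ of $S$ are identified with $E_{v-1}\subseteq E_v$.
Applying Lemma \ref{ext}(b) to the map $(0:\n^v)\to S/\n^v$, we get
\[
L\subseteq(0:\n^{v-1})\subseteq\n^v.
\]
Hence $R$ is singular and $v(R)\ge v$.
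Theorem \ref{thA}(1) with $c=v-1$ shows that $R$ is uniformly dominant.
The canonical module of $R$ is the proper ideal $(0:L)$ of $S$.
It contains $\n^{v-1}$, so it is not principal, and $R$ is not Gorenstein.

(2) Here $S\subsetneq R\subseteq S_{v-1}$ and $\dim T\ge3$.
Suppose for the moment that $S$ is complete, and take $W$ as in Lemma \ref{split}.
Then $S_{v-1}=S+W$ is a finite $S$-algebra, and $W$ is an ideal of it with quotient ring $T/\ft^v$.
As $W^2\subseteq\n^v$, this ideal lies in the Jacobson radical.
So $S_{v-1}$ is local, and hence so is $R$.
By restriction we obtain a surjective ring homomorphism $\rho\colon R\to T/\ft^v$ extending the projection from $S$.
The ideal $\q=\rho^{-1}(\ft^{v-1}/\ft^v)$ is contained in $W+\n^{v-1}$, and therefore
\[
\q^2\subseteq W^2+\n^{v-1}S_{v-1}\subseteq S.
\]
If $S$ is not complete, we apply this to $\widehat S\subseteq R\otimes_S\widehat S$ and restrict $\rho$ to $R$.
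Again $R$ is local, and $\q^2\subseteq\widehat S\cap R=S$.

Let $\xx=x_1,\dots,x_e$ generate $\n$.
The multiplication map $\q\otimes_R\q\to R$ factors $S$-linearly through $S$.
By Lemma \ref{dim1} it induces zero on $\HH_{e-1}(\xx;-)$.
Proposition \ref{key} gives $\nu(R)\le1$, and so $R$ is uniformly dominant by Proposition \ref{dom}.
The conductor $S:R$ is a proper canonical ideal of $R$ containing $\n^{v-1}$.
Its image under $\rho$ is not principal, so $R$ is not Gorenstein.

Finally, assume that $S/\n$ is infinite and $e(L)<v$.
The module $L$ is Cohen--Macaulay of dimension $d$, where $d=\dim S$ in case (1) and $d=\dim S-1$ in case (2).
Choose general elements $\underline y=y_1,\dots,y_d$ of $\n$.
They are linearly independent in $\n/\n^2$, they form a regular sequence on each of $S$, $R$ and $L$, and $\ell_S(L/\underline yL)=e(L)$.
The ring $S/(\underline y)$ is Gorenstein, has the same codimension as $S$, and has order at least $v$.
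The map $S/(\underline y)\to R/\underline yR$ is surjective with kernel $L/\underline yL$ in case (1), and is a birational extension with cokernel $L/\underline yL$ in case (2).
This module is killed by $\n^{v-1}$.
By what we have proved, $R/\underline yR$ is local, non-Gorenstein and uniformly dominant.
The first two properties pass to $R$, and so does the third by Lemma \ref{cut}.

G-regularity follows from Proposition \ref{conseq} below.
\end{proof}

\section{Consequences for modules}

The following properties of dominant rings are standard; see \cite{T1}.
They apply to the rings of Theorem \ref{thB}, and to the non-Gorenstein rings with $g(R)<v(R)$ or $bg(R)<v(R)$.

\begin{prop}\label{conseq}
Let $R$ be a non-Gorenstein dominant local ring, and let $M$ be a module of infinite projective dimension.
\begin{itemize}
\item[(1)] If $\Tor^R_i(M,N)=0$ for $i\gg0$, then $N$ has finite projective dimension.
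\item[(2)] One has $\Ext^i_R(M,R)\ne0$ for infinitely many $i$. In particular, $R$ is G-regular.
\item[(3)] If $R$ is artinian, then $\Dsg(R)$ has no nonzero proper thick subcategory.
\end{itemize}
\end{prop}

\begin{proof}
The thick subcategory of $\D(R)$ generated by $R$ and $M$ contains $k$.
So in (1) we get $\Tor^R_i(k,N)=0$ for $i\gg0$.
If (2) failed, we would get $\Ext^i_R(k,R)=0$ for $i\gg0$, and $R$ would be Gorenstein.
For (3), note that $k$ generates $\Dsg(R)$.
\end{proof}

By (2), these rings satisfy the Auslander--Reiten conjecture.
Taking $M=\omega$ shows that they also satisfy the commutative Tachikawa conjecture of \cite{ABS}.

The next corollary strengthens \cite[Proposition 3.6(2)]{Ko}, and does not require $2$ to be invertible.

\begin{cor}
A non-Gorenstein Cohen--Macaulay local ring with a canonical module and a self-dual maximal ideal is uniformly dominant and G-regular.
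\end{cor}

\begin{proof}
Such a ring has dimension at most one by \cite[Lemma 3.1]{Ko}.
In dimension zero, apply Theorem \ref{thA}(2) with $c=1$.
In dimension one, \cite[Theorem 1.4]{Ko} provides a canonical ideal of colength at most two.
It is proper because the ring is not Gorenstein, so Theorem \ref{thA}(3) applies with $c=2$.
\end{proof}

The inequality of Theorem \ref{thA}(1) also has a version in every dimension.

\begin{cor}
Let $S$ be a Gorenstein local ring with infinite residue field, and let $R=S/J$ be a singular Cohen--Macaulay ring of the same dimension, with $J\ne0$.
Then
\[
\tau(R)\le\left\lceil\frac{e(S)-e(R)}{v(R)-1}\right\rceil.
\]
\end{cor}

\begin{proof}
Let $\underline y$ be a system of parameters generating a reduction of the maximal ideal of $S$.
It is regular on $S$, $R$ and $J$, and $\ell_S(J/\underline yJ)=e(S)-e(R)$.
Its image in $\m/\m^2$ is linearly independent, so $R/\underline yR$ is singular of order at least $v(R)$.
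Now use Theorem \ref{thA}(1) and Lemma \ref{cut}.
\end{proof}

\section{Examples and a question}

Throughout this section $k$ is a field and $v\ge2$.
We start with the sharpness of Theorem \ref{thA}(1).

\begin{ex}\label{ex1}
Given $c\ge1$, write $c=(s-1)(v-1)+j$ with $1\le j\le v-1$.
Put
\[
S=k[x,y,z_1,\dots,z_{s-1}]/(x^v,y^v,z_1^v,\dots,z_{s-1}^v),\qquad J=(x,y)^{2v-1-j},
\]
and $R=S/J$.
Then $J\ne0$, $\n^cJ=0$ and $v(R)=v$.
The ring $R$ is a tensor product of $s$ singular artinian $k$-algebras.
The $s$ modules
\[
R/(x,y),\ R/(z_1),\ \dots,\ R/(z_{s-1})
\]
are extended from the residue fields of the different factors, so they are non-free and Tor-independent.
Hence $\tau(R)=s=\lceil c/(v-1)\rceil$.

Now take $c=v$, so that $s=2$ and $j=1$.
Then $\ell_S(J)=v$, the ring $R$ has type two, and $R/(z_1)$ is a non-free totally reflexive module.
Thus $R$ is neither dominant nor G-regular, and $g(R)=v(R)=v(S)$ by Corollary \ref{coA}(1).
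So the thresholds in Corollary \ref{coA}(1) and Theorem \ref{thB}(1) cannot be improved.
\end{ex}

\begin{ex}
For $s\ge2$, the ring $R=k[[x,z_1,\dots,z_{s-1}]]/(z_1^v,\dots,z_{s-1}^v)$ has the $s-1$ Tor-independent modules $R/(z_i)$.
Its canonical ideal $(x)$ contains $\m^c$ whenever $c>(s-1)(v-1)$.
So the bound in Theorem \ref{thA}(3) is attained.
\end{ex}

Both numerical hypotheses are needed in the birational case of Theorem \ref{thB}.

\begin{ex}
(1) Let $S'=k[[t^{v+1},t^{v+2}]]$, with maximal ideal $\n'$, and let $R'=\n':\n'$.
Then $R'$ is a singular numerical semigroup ring with $\ell_{S'}(R'/S')=1$.
Put $S=S'[z]/(z^v)$ and $R=R'[z]/(z^v)$.
We have $\edim S=3$ and $\ell_S(R/S)=v=v(S)$.
The modules $R/(z)$ and $R\otimes_{R'}k$ are Tor-independent and have infinite projective dimension.
Hence $R$ is not dominant.

(2) Let $S=k[[t^4,t^5]]$ and $R=k[[t^4,t^5,t^6]]$.
Then $\ell_S(R/S)=2<4=v(S)$.
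But $R$ is a complete intersection of codimension two, so it is Gorenstein and not dominant.
Thus $S$ cannot be allowed to be a hypersurface.
\end{ex}

The next example lies outside Theorem \ref{thKV}, and outside the classes of Burch rings, Golod rings and rings with decomposable maximal ideal.

\begin{ex}
Let $e\ge3$ and $v=e+2$.
Put $T=k[[x_1,\dots,x_e]]$,
\[
I=(x_1^v,\dots,x_e^v,(x_1\cdots x_e)^{v-2}),
\]
and $R=T/I$.
The kernel of $T/(x_1^v,\dots,x_e^v)\to R$ is isomorphic to $T/(x_1^2,\dots,x_e^2)$.
It has length $2^e$ and is killed by $\ft^{v-1}$.
So $R$ is uniformly dominant and G-regular by Theorem \ref{thB}.

The socle of $R$ is spanned by the monomials $(x_1\cdots x_e)^{v-1}/x_i^2$.
It follows that $\ft(I:\ft)=\ft I$, so $R$ is not Burch.
The Koszul homology classes corresponding to $x_1^v$ and $x_2^v$ have nonzero product, so $R$ is not Golod.
Finally, $\m$ is indecomposable because $v(R)>2$.
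\end{ex}

Theorem \ref{thA}(1) gives the best possible lower bound for the Loewy length of $J$.
The resulting bound for its length, in Corollary \ref{coA}(1), is best possible when $\tau(R)\le2$.
We have not determined the best bound for larger values of $\tau(R)$.
In Example \ref{ex1} with $j=1$ one has $\ell_S(J)=v^{\tau(R)-1}$, which suggests the following.

\begin{ques}
Does every non-Gorenstein artinian local ring $R$ satisfy $g(R)\ge v(R)^{\tau(R)-1}$?
\end{ques}

\end{document}
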